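\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\T{\mathbb T}
\newcommand\A{\mathbb A}
\newcommand\one{\mathbf 1}
\newcommand\ee{\mathbf e}
\newcommand\aco{\overline{\operatorname{aco}}}

\begin{document}
\title[Complex interpolation of compact operators]
{Complex interpolation of compact operators: the approximation property
suffices, uniform convexity does not}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ map the Banach couple $(A_0,A_1)$ into $(B_0,B_1)$, and let
$T:A_0\to B_0$ be compact. Szwedek has recently shown that $T$ need not be
compact between the complex interpolation spaces. We prove that it is compact
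there if the closure of $B_0\cap B_1$ in $B_0$ has the approximation property,
or if $T$ maps the unit ball of $A_0$ into the closed absolutely convex hull
of a sequence in that closure with norms $O(1/\log n)$. Both results follow
from a theorem which also contains the theorem of Cwikel and Janson on the
couple $(FL^\infty,FL^\infty_1)$.

We then construct two operators which are compact at both endpoints and at no
interior point. For the first, the sequence can be chosen with norms
$O((\log\log n)^3/\log n)$. For the second, all four spaces are uniformly
convex and have type $p$ and cotype $q$ for all $p<2<q$.
\end{abstract}

\maketitle

\section{Introduction}

Calder\'on's paper \cite{Ca} on the complex method left behind a question
about compact operators. We use the name given to it in \cite{CJ}.

\smallskip
\textbf{\textit{Question C:}} \textit{Let $(A_0,A_1)$ and $(B_0,B_1)$ be Banach
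couples, and let the linear operator $T$ be compact from $A_0$ to $B_0$ and
bounded from $A_1$ to $B_1$. Must
$T:[A_0,A_1]_\theta\to[B_0,B_1]_\theta$ be compact for $0<\theta<1$?}
\smallskip

The answer is yes under various extra hypotheses. Calder\'on \cite{Ca} and
Persson \cite{Pe} assumed the existence of approximating operators which are
controlled on $B_0$ and $B_1$ simultaneously. It is enough that $A_0$ \cite{CK}
or $B_0$ \cite{CR} be a UMD space, and there are results for couples of
lattices \cite{CK,Cw2}. Cwikel and Janson \cite[Theorem 14]{CJ} treated the
range couple $(FL^\infty,FL^\infty_1)$, whose $\ell^\infty$-sum is universal for
the problem \cite{CKM}. In general, however, the answer is no, even if $T$ is
compact at both endpoints. This was shown very recently by Szwedek \cite{Sz},
who adapted the construction by which Liu and Shen \cite{LS} proved that
$H^\infty$ fails the approximation property. (See also \cite{Pr} for
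quantitative aspects of that failure.)

Our aim is to locate the boundary between the two answers. Let $B_0^\circ$
denote the closure of $B_0\cap B_1$ in $B_0$. We obtain three results.

First, \emph{the answer is yes whenever $B_0^\circ$ has the approximation
property}. Nothing else is required of $A_0$, $A_1$ or $B_1$. This is a case of
Theorem~\ref{yes}, of which the main theorem of \cite{CJ} is another case.

Second, we determine, on the scale of powers of $\log n$, how compact $T$ has
to be if nothing is known about the spaces. Every compact subset of
$B_0^\circ$ lies in the closed absolutely convex hull of a null sequence
$(b_n)$ in $B_0^\circ$. Suppose that the image of the unit ball of $A_0$ lies in
such a hull. Then \emph{the condition $\|b_n\|=O((\log n)^{-\alpha})$
guarantees an affirmative answer if and only if $\alpha\ge1$}
(Theorems~\ref{yes} and~\ref{rate}).

Third, \emph{the answer is no even for uniformly convex spaces which have type
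$p$ and cotype $q$ for all $p<2<q$}, and even with two compact endpoints
(Theorem~\ref{convex}). So the UMD hypothesis of \cite{CK} and \cite{CR}
cannot be weakened to uniform convexity. A space of type 2 and cotype 2 is
isomorphic to a Hilbert space \cite{Kw}, and then the answer is yes.

Two gaps remain. We do not decide the rates between $1/\log n$ and
$(\log\log n)^3/\log n$, nor whether type 2 alone, or cotype 2 alone, is a
sufficient condition on $B_0$.

The rate $1/\log n$ is modelled on the theorem of Bourgain and Reinov
\cite{BR} that $H^\infty$ has the approximation property up to a logarithm.
Our counterexamples owe their outline to \cite{LS} and \cite{Sz}. From the
presentation in \cite{Sz} we take the telescoping sequence of rows with faster
and faster clocks, the correction of accidental agreements by analytic peak
functions, the passage from a torus to the circle by Fej\'er means, and the
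reflection which gives two compact endpoints. The difference is that our rows
never forget a disagreement, because at each step they write a polynomial
fingerprint of the past of the next row. The correction is then a \emph{sum}
of peak functions, where \cite{Sz} has long products. Together with an
error-correcting code and a peak function of low degree in the data, this lets
us factor the correction through Hilbert space with a small constant.

\section{Some preliminaries}

Let $\theta\in(0,1)$, let $\mu$ be normalized arc length on the unit circle
$\T$, and let $\A=\{z:1\le|z|\le e\}$. We write $\aco$ for the closed
absolutely convex hull. Constants $C$ may change from line to line.

For a couple $\vec B=(B_0,B_1)$, let $\mathcal F(\vec B)$ be the space of
continuous functions $f:\A\to B_0+B_1$ which are analytic in the interior and
map $e^j\T$ continuously into $B_j$ for $j=0,1$. It is normed by
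$\max_j\sup_{e^j\T}\|f\|_{B_j}$. The values $f(e^\theta)$, with the quotient
norm $\|\cdot\|_\theta$, form Calder\'on's space $[\vec B]_\theta$, up to
equivalence of norms \cite{Cw1}. Let $\mathcal G(\vec B)$ consist of the
Laurent polynomials $g(z)=\sum\hat g(k)z^k$ with coefficients in $B_0\cap B_1$.
The Fej\'er means of any $f\in\mathcal F(\vec B)$ belong to
$\mathcal G(\vec B)$ and converge to $f$ \cite[Section 4]{CJ}. By
\cite[Lemma 2]{CK}, every $g\in\mathcal G(\vec B)$ satisfies
\begin{equation}\label{L1}
\|g(e^\theta)\|_\theta\le C_\theta
\Big(\int_\T\|g(z)\|_{B_0}\,d\mu\Big)^{1-\theta}
\Big(\int_\T\|g(ez)\|_{B_1}\,d\mu\Big)^{\theta}.
\end{equation}
For $K\subset B_0$ we put, as in \cite{CJ},
\[
K_\theta=\{f(e^\theta):f\in\mathcal F(\vec B),\ f(\T)\subset K,\
\|f(z)\|_{B_1}\le1\text{ on }e\T\}.
\]

We identify a sequence $(\lambda_k)_{k\in\mathbb Z}$ with the series
$\lambda(z)=\sum\lambda_kz^k$. It belongs to $FL^p_j$ if $(e^{jk}\lambda_k)$ is
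the sequence of Fourier coefficients of a function in $L^p(\T)$, which we
denote by $z\mapsto\lambda(e^jz)$. We write $FL^p=FL^p_0$. If
$\lambda\in FL^1\cap FL^1_1$, then the series converges in the interior of $\A$
and
\begin{equation}\label{half}
|\lambda(e^\theta)|^{1/2}\le C_\theta
\Big(\int_\T|\lambda(z)|^{1/2}d\mu\Big)^{1-\theta}
\Big(\int_\T|\lambda(ez)|^{1/2}d\mu\Big)^{\theta}.
\end{equation}
Indeed, for a Laurent polynomial, subharmonicity bounds the left side by a
multiple of the sum of the two integrals. Apply this to $z^k\lambda(z)$ and
optimize over $k\in\mathbb Z$. The general case follows by taking Fej\'er means.

\begin{definition}\label{tame}
A \emph{probe} of $\vec B$ is a linear map $Y$ on $B_0+B_1$ which has norm at
most 1 from $B_j$ to $FL^\infty_j$ for $j=0,1$. A closed subspace $Z$ of $B_0$
is \emph{tame} (for the given $\theta$) if there is a family $\mathcal Y$ of
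probes such that
\begin{align}
&\|b\|_\theta\le C\sup_{Y\in\mathcal Y}|(Yb)(e^\theta)|
&&\text{for all }b\in B_0\cap B_1,\label{T1}\\
&\lim_{N\to\infty}\ \sup_{Y\in\mathcal Y}\ \sum_{k>N}|(Yb)_k|^2=0
&&\text{for all }b\in Z.\label{T2}
\end{align}
\end{definition}

\begin{proposition}\label{examples}
For every couple, $B_0^\circ$ is tame. For the couple
$(FL^\infty,FL^\infty_1)$, the whole space $FL^\infty$ is tame.
\end{proposition}

The proof is in Appendix~\ref{app}. We will also use the following
observation (cf.\ \cite[Lemma 5]{CJ}). Let $Y$ be a probe and let $F\subset B_j$
be finite-dimensional. Choose representatives of $Yb$ which depend linearly on
$b\in F$. By considering a countable dense subset of $F$ we see that,
for almost every $z\in e^j\T$,
\begin{equation}\label{diag}
|(Yb)(z)|\le\|b\|_{B_j}\quad\text{for all }b\in F.
\end{equation}

\section{The main ingredient of the affirmative result}

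Let $Z$ be a closed subspace of $B_0$ and let $K\subset Z$ be relatively
compact. We consider two conditions, each of which passes from $K$ to $\aco K$.
\begin{itemize}
\item[(AP)] For each $\varepsilon>0$ there is a bounded finite rank operator
$P:Z\to Z$ with $\|b-Pb\|_{B_0}\le\varepsilon$ for all $b\in K$.
\item[(L)] $K\subset\aco\{b_n:n\ge1\}$, where $b_n\in Z$ and
$\|b_n\|_{B_0}=O(1/\log n)$.
\end{itemize}
The logarithm enters through a lemma which goes back to Stein and Weiss
\cite{SW}.

\begin{lemma}\label{weak}
If $u_n\ge0$ and $\mu(u_n>\lambda)\le a_n/\lambda$ for all $\lambda>0$, then
\[
\mu\Big(\sum_{n\ge1}u_n>\lambda\Big)\le\frac C\lambda\sum_{n\ge1}a_n\log(n+2).
\]
\end{lemma}

\begin{proof}
The set where some $u_n$ exceeds $\lambda$ has measure at most
$\sum a_n/\lambda$. The values $u_n\le\lambda/(4n^2)$ add up to less than
$\lambda/2$. The integral of $u_n$ over $\{\lambda/(4n^2)<u_n\le\lambda\}$ is at
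most $a_n(1+\log(4n^2))$. Now use Chebyshev's inequality.
\end{proof}

Let $\mathcal G_N(K)$ be the set of $g\in\mathcal G(\vec B)$ such that
$g(\T)\subset K$, $\|g(z)\|_{B_1}\le1$ on $e\T$, and $\hat g(k)=0$ for $|k|\le N$.

\begin{theorem}\label{approx}
Suppose that $K$ satisfies \textup{(AP)} or \textup{(L)}, and let
$\varepsilon>0$. Then there are $b_1,\dots,b_m\in Z$ and a constant $C$ with the
following property. For all large $N$ and all $g\in\mathcal G_N(K)$ there are
trigonometric polynomials $\gamma_i$, with frequencies below $-N$ and
$\|\gamma_i\|_2\le C$, such that
\begin{equation}\label{close}
\int_\T\Big\|g-\sum_{i=1}^m\gamma_ib_i\Big\|_{B_0}^{1/2}d\mu\le\varepsilon.
\end{equation}
\end{theorem}

\begin{proof}
Let $P_-$ be the projection onto the frequencies below $-N$, and let
$P_+=I-P_-$. We first claim that, for every $\beta\in B_0^*$,
\begin{equation}\label{scalar}
\lim_{N\to\infty}\ \sup_{g\in\mathcal G_N(K)}\|P_+(\beta\circ g)\|_2=0.
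\end{equation}
If $\beta$ is the restriction of a functional in $(B_0+B_1)^*$, this follows
from $\|\hat g(k)\|_{B_1}\le e^{-k}$. These restrictions separate the points of
$B_0$. So they are dense in $B_0^*$ for the topology of uniform convergence on
compact sets, the dual for that topology being $B_0$. Since $P_+$ is a
contraction of $L^2$, the claim follows.

Assume (AP). Choose $Pb=\sum_{i\le m}\beta_i(b)b_i$ within $\varepsilon^2/4$ of
the identity on $K$, extend the $\beta_i$ to $B_0$, and put
$\gamma_i=P_-(\beta_i\circ g)$. Then
\[
g-\sum\gamma_ib_i=(g-Pg)+\sum P_+(\beta_i\circ g)\,b_i,
\]
and \eqref{close} follows from \eqref{scalar}.

Assume (L), and let $S$ be a large integer. Choose inductively integers
$1=m_0<m_1<\dots<m_S$ and nonempty finite subsets $\mathcal B_s$ of the unit
ball of $B_0^*$, for $0\le s<S$, such that
\[
\|b\|\le2\max_{\beta\in\mathcal B_s}|\beta(b)|\ \text{ on }
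\operatorname{span}\{b_n:n\le m_s\},\qquad
\|b_n\|\le\frac1{S|\mathcal B_s|}\ \text{ for }n>m_{s+1}.
\]
Let $g\in\mathcal G_N(K)$. Using a partition of unity and then Fej\'er means,
we can write $g=\sum\alpha_nb_n+r$ on $\T$. Here the $\alpha_n$ are finitely many
trigonometric polynomials with $\sum|\alpha_n|\le1$, and
$\|r\|\le\min_s(S|\mathcal B_s|)^{-1}$. For some $s<S$,
\[
\sum_{m_s<n\le m_{s+1}}\|\alpha_n\|_1\le1/S.
\]
Write $g=g_1+g_2+g_3$, where $g_1$ collects the terms with $n\le m_s$ and $g_2$
those with $m_s<n\le m_{s+1}$. Then $\int\|g_2\|\,d\mu\le C/S$ and
$\|g_3\|\le2/(S|\mathcal B_s|)$. Put $\gamma_n=P_-\alpha_n$ for $n\le m_s$, and
$\gamma_n=0$ for $m_s<n\le m=m_S$. We have
$g-\sum\gamma_nb_n=P_+g_1+g_2+g_3$ and, pointwise,
\[
\tfrac12\|P_+g_1\|\le\sum_{\beta\in\mathcal B_s}|P_+(\beta\circ g)|
+\sum_{\beta\in\mathcal B_s}|P_+(\beta\circ g_3)|
+\sum_{m_s<n\le m_{s+1}}\|b_n\|\,|P_+\alpha_n|.
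\]
The first sum tends to zero in $L^2$, uniformly in $g$, by \eqref{scalar}. The
second has $L^2$ norm at most $2/S$. The operator $P_+$ is of weak type $(1,1)$
with an absolute constant. So, by Lemma~\ref{weak}, the third sum exceeds
$\lambda$ on a set of measure at most $C/(S\lambda)$. Hence the integral in
\eqref{close} is at most $CS^{-1/2}+o(1)$ as $N\to\infty$, where $C$ depends
only on the sequence $(b_n)$.
\end{proof}

\section{The main ingredient of the counterexamples}

We construct a kernel on a disjoint union of tori. Version I of the
construction leads to Theorem~\ref{rate}, and version II to
Theorem~\ref{convex}. Put $n_j=2^j$, $q_j=n_j^4$, and
\begin{align*}
m_j&=n_j,& \ell_j&=20(j+1)n_j&&\text{in version I},\\
m_j&=2^{\lceil\sqrt j\,\rceil},& \ell_j&=20(j+1)m_j^2&&\text{in version II}.
\end{align*}
We only use $j\ge J$, where $J\ge16$ is fixed so large that, in version II,
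$\ell_j\le\sqrt{n_j}$ for all $j\ge J$. When $j$ is understood we write
$n,q,m,\ell$. Let $\ee(\alpha)=e^{2\pi i\alpha}$, and let
$[\ee(\alpha)]_q=\lfloor q\alpha\rfloor$ for $0\le\alpha<1$.

\begin{lemma}\label{finger}
For each $j\ge J$ there is a map $F_j$ on $\{0,1\}^\ell\times\{0,\dots,q-1\}$,
taking at most $q$ values, and there are functions $\psi_{c,c'}$ for
$c,c'\in\{0,1\}^\ell$, with the following properties. Each $\psi_{c,c'}$ is
analytic near the closed unit disc and vanishes to second order at $0$. We have
$\psi_{c,c}=0$, and for $z\in\T$,
\begin{equation}\label{peak}
|\psi_{c,c'}(z)-1|\le C/n\quad\text{if }c\ne c'\text{ and }
F_j(c,[z]_q)=F_j(c',[z]_q).
\end{equation}
In version I, $|\psi_{c,c'}|\le3$ and $|\psi_{c,c'}'|\le4\ell^2$ on $\T$. In
version II, $|\psi_{c,c'}|\le\ell$ on $\T$, and
\begin{equation}\label{formula}
\psi_{c,c'}(z)=-\sum_{1\le h<i\le\ell}\one[c_k=c_k'\text{ for all }k<h]\,
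(c_h-c_h')(c_i-c_i')\,z^{2(i-h)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $p_c(X)=\sum_{i=1}^\ell c_iX^i$ and $\omega_a=\ee(a/q)$.

In version I, identify $\{0,\dots,q-1\}$ with the field of $q$ elements and put
$F_j(c,a)=p_c(a)$. For $c\ne c'$ the set $\Sigma$ of roots of $p_c-p_{c'}$ has at
most $\ell$ elements. With $\rho=1-1/\ell$, put
\[
\psi_{c,c'}(z)=1-\prod_{a\in\Sigma}
\frac{1-(z/\omega_a)^2}{1-\rho(z/\omega_a)^2}.
\]
On $\T$ each factor has modulus at most $2/(1+\rho)=(1-1/(2\ell))^{-1}$, and its
derivative has modulus at most $2\ell$. So any product of these factors has
modulus at most 2, and the two bounds follow. If $[z]_q=a\in\Sigma$, then the
factor belonging to $a$ has modulus at most $4\pi\ell/q$. This gives
\eqref{peak}.

In version II, let $F_j(c,a)$ be a point of the lattice
$n^{-1}(\mathbb Z+i\mathbb Z)$ nearest to the complex number $p_c(\omega_a^2)$.
There are at most $(2\ell n+3)^2\le q$ possible values. Define $\psi_{c,c'}$ by
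\eqref{formula}. If $c$ and $c'$ first differ at the index $h$, then only that
$h$ contributes. So $|\psi_{c,c'}|\le\ell$, and
\[
1-\psi_{c,c'}(z)=(c_h-c_h')\,z^{-2h}\big(p_c(z^2)-p_{c'}(z^2)\big).
\]
Under the hypothesis of \eqref{peak}, the right side has modulus at most
$2/n+4\pi\ell^2/q\le C/n$.
\end{proof}

Let $\mathcal T_j=\{1/n_j,2/n_j,\dots,1\}$ be the set of \emph{times} of row $j$.
For $N\ge J$ put
\[
\Omega_N=\T^{\mathcal T_N},\qquad D_N=4n_N^4,\qquad R_N=D_Nq_N=4n_N^8,
\]
and let $\Omega$ be the disjoint union of the $\Omega_N$. For
$x=(x_s)\in\Omega_N$ write $z_s=x_s^{D_N}$. To $x$ we attach a \emph{word} in each
row $j=N,N-1,\dots,J$ at each time $s\in\mathcal T_j$.

In row $N$ the word is $(*,[x_s]_{R_N})$, where $*$ is a special symbol. In a
row $j<N$ it is
\[
\big([z_s]_{q_j},\ F_j(c_s,[z_s]_{q_j})\big),
\]
where the \emph{message} $c_s\in\{0,1\}^{\ell_j}$ is defined below. Counting all
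$N$ together, there are at most $5n_j^8\le2^{10j}$ possible words in row $j$. We
encode them once and for all by strings of $10j$ bits.

To define $c_s$, divide $(0,1]$ into the $m=m_j$ \emph{epochs}
$(h/m,(h+1)/m]$. If $s$ lies in the epoch which starts at $h/m$, list the words
of row $j+1$ at all times $\le h/m$, and pad this list with zeros to a string of
$20(j+1)n$ bits.
\begin{itemize}
\item In version I, $c_s$ is this string.
\item In version II, we use a Reed--Solomon code. Cut the string into $n/m^2$
blocks of $\ell$ bits. Regard them as the coefficients of a polynomial of degree
less than $n/m^2$ over the field with $2^\ell$ elements. Then $c_s$ is the value
of this polynomial at $a_s$, where $(a_s)_{s\in\mathcal T_j}$ are fixed distinct
elements of the field.
\end{itemize}
A word at time $s$ depends only on the coordinates $x_u$ with $u\le s$, and
$c_s$ only on those with $u<s$. Moreover, the word in row $j$ at time $s$ is
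determined by the words in row $j+1$ at times $\le s$. This is because
$[z]_{q_{j+1}}$ determines $[z]_{q_j}$, and $[x]_{Dq}$ determines $[x^D]_q$.

Now let $x\in\Omega_M$ and $y\in\Omega_N$. Primes will indicate the data of $y$.
For $j\le\min(M,N)$, let $\tau_j(x,y)$ be the largest $s\in\mathcal T_j\cup\{0\}$
such that the words of $x$ and $y$ in row $j$ agree at all times $\le s$. Because
of the symbol $*$,
\begin{equation}\label{top}
\tau_{\min(M,N)}(x,y)=0\quad\text{if }M\ne N.
\end{equation}
For $j<\min(M,N)$ and $s\in\mathcal T_j$ put $\sigma_s=\one[c_s=c_s']$ and
$\varphi_s=\psi_{c_s,c_s'}(z_s)\,z_s'/z_s$, and define
\begin{align*}
H_j&=\frac1n\sum_{s\in\mathcal T_j}\one[\tau_j\ge s-1/n]\,\varphi_s,\\
U_j&=\frac1n\sum_{s\in\mathcal T_j}\one[\tau_j\ge s]\,\sigma_s-\tau_{j+1},\\
V_j&=\frac1n\sum_{s\in\mathcal T_j}\one[\tau_j\ge s](1-\sigma_s)-H_j.
\end{align*}
Thus $U_j+V_j=\tau_j-\tau_{j+1}-H_j$. For $j\ge\min(M,N)$ put $H_j=U_j=V_j=0$.
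Finally, let
\[
G=\tau_J-\sum_{j\ge J}(U_j+V_j),\qquad H=\sum_{j\ge J}H_j.
\]
By \eqref{top}, the first sum telescopes to give
\begin{equation}\label{tele}
G=H+\delta_{MN}\tau_N\quad\text{on }\Omega_M\times\Omega_N.
\end{equation}

We say that a kernel $\kappa$ has \emph{Hilbert bound} $\gamma$ if
$\kappa(x,y)=\sum_{i=1}^d\xi_i(x)\zeta_i(y)$ for some finite $d$, with Borel
functions satisfying $\sum|\xi_i|^2\le\gamma^2$ and $\sum|\zeta_i|^2\le1$. Hilbert
bounds add under sums of kernels and multiply under pointwise products. A kernel
$\one[\pi(x)=\pi(y)]$, where $\pi$ is Borel with finite range, has Hilbert bound 1.

\begin{theorem}\label{kernel}
These kernels have the following properties.
\begin{enumerate}
\item[(i)] $|U_j|\le2/m_j$. Also $|V_j|\le C/n_j$ in version I, and
$|V_j|\le C\ell_j/n_j$ in version II. In particular $G$ and $H$ are bounded on
$\Omega\times\Omega$.
\item[(ii)] On $\Omega_M\times\Omega_N$, the kernel $H$ is a finite sum of terms
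\[
\kappa\cdot\chi(x_s^{D_M})\,y_s^{D_N},
\]
where $\chi$ is analytic near the closed disc, $\chi(0)=0$, and $\kappa$ is a
bounded Borel function of the coordinates of $x$ and $y$ at times before $s$.
\item[(iii)] In version I, for each $k\ge1$, the set $\{G(x,\cdot):x\in\Omega\}$
can be covered by $\exp(Ck2^k)$ balls of radius $2^{-k}$ in the supremum norm.
\item[(iv)] In version II, $\tau_J$, $U_j$ and $V_j$ have Hilbert bounds $1$, $2$
and $4\ell_j^2$ respectively.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) If $s\in\mathcal T_j$ and $s\le\tau_{j+1}$, then $\tau_j\ge s$ and
$\sigma_s=1$. These times contribute between $\tau_{j+1}-1/n$ and $\tau_{j+1}$ to
the average in $U_j$. At most $n/m$ further times lie in epochs which start at
or before $\tau_{j+1}$. In each later epoch the strings of $x$ and $y$ differ. So
$\sigma_s=1$ at no time of such an epoch in version I, and at fewer than $n/m^2$
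times in version II. Hence $-1/n\le U_j\le2/m$.

Next, $nV_j$ is the sum over $s$ of
\[
\one[\tau_j\ge s](1-\sigma_s)-\one[\tau_j\ge s-1/n]\,\varphi_s.
\]
Let $s\le\tau_j$. If $\sigma_s=1$, the term vanishes. If $\sigma_s=0$, it equals
$1-\varphi_s$. Since the words at time $s$ agree, \eqref{peak} applies and
$|z_s'/z_s-1|\le2\pi/q$, so this term is $O(1/n)$. The only other term which can
be nonzero is $-\varphi_s$ at $s=\tau_j+1/n$. The bounds for $V_j$ follow. All
these bounds are summable in $j$, and \eqref{tele} then shows that $H$ is bounded.

(ii) Split each term of $H_j$ according to the values $(c,c')$ of
$(c_s,c_s')$, and take $\chi(z)=\psi_{c,c'}(z)/z$.

(iii) Discarding the terms with $j>k$ changes $G$ by $O(2^{-k})$. What remains
depends on $x\in\Omega_M$ only through $\min(M,k+1)$, the words of $x$ in rows
$\le k+1$, and at most $2^k$ of the numbers $z_s$. The discrete data take up
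$O(k2^k)$ bits. With those data fixed, moving every $z_s$ by at most $16^{-k}$
changes the kernel by at most $C\sum_{j\le k}\ell_j^2\,16^{-k}=O(2^{-k})$.
Specifying the $z_s$ to this accuracy takes another $O(k2^k)$ bits. A shift of
$k$ absorbs the constants in the radius.

(iv) The indicators $\one[\tau_j\ge s]$ and $\sigma_s$ have Hilbert bound 1, and
each $\tau_j$ is an average of such indicators. The kernel $c_h-c_h'$ has Hilbert
bound 2. So $\varphi_s$ has Hilbert bound $2\ell^2$ by \eqref{formula}, and the
assertions follow.
\end{proof}

\section{Some more preliminaries: from tori to the annulus}

Fix $N\ge J$ and write $n=n_N$, $R=R_N$, $L=n^4R$. Number the coordinates of
$\Omega_N$ by $v=1,\dots,n$ in order of time. Let $\xi_1,\dots,\xi_n$ be
independent random variables on $[-\frac12,\frac12]$ whose density is the
Fej\'er kernel $L^{-1}(\sin\pi L\xi/\sin\pi\xi)^2$. They satisfy
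$\mathbb P(|\xi_v|>s)\le1/(2Ls)$. For a bounded Borel function $f$ on $\Omega_N$
put
\[
Q_Nf(t)=\mathbb E\,f\big((\ee(R^{v-1}\alpha+\xi_v))_{v=1}^n\big),
\qquad t=\ee(-\alpha).
\]
The character with frequency vector $\nu$ is sent to a multiple of
$t^{-\sum\nu_vR^{v-1}}$, and it is sent to zero unless all $|\nu_v|<L$. So $Q_Nf$
is a Laurent polynomial of degree at most $d_N=2n^4R^n$. If $|\nu_u|<L$ for all
$u$, and the last nonzero entry $\nu_v$ is at least $D_N$, then
\begin{equation}\label{sign}
\sum_u\nu_uR^{u-1}\ge(D_N-2n^4)R^{v-1}\ge n.
\end{equation}

For a kernel $\kappa$ on $\Omega\times\Omega$, let $\tilde\kappa_{MN}(t,w)$ be the
result of applying $Q_M$ in the first variable and $Q_N$ in the second. We regard
$\tilde\kappa$ as a kernel in the variables $(M,t)$ and $(N,w)$. Since the $Q_N$
are averages, $\tilde\kappa$ inherits uniform bounds and Hilbert bounds from
$\kappa$.

Put $W=\tilde H$. It is bounded for $t,w\in\T$. By Theorem~\ref{kernel}(ii) and
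\eqref{sign}, $W_{MN}$ contains only monomials $t^{-k}w^{-l}$ with $k\ge n_M$ and
$l\ge n_N$.

The diagonal term in \eqref{tele} must be replaced by a function of $t/w$. Let
\[
\Lambda_N(\ee(\alpha))=\frac1n\sum_{v=1}^n
\Big(\frac{\sin\pi R^v\alpha}{R^v\sin\pi\alpha}\Big)^2 .
\]
This is a Laurent polynomial of degree less than $d_N$. Its coefficients are
nonnegative and symmetric, and their sum is $\Lambda_N(1)=1$. Therefore
\[
E_N(t,w)=\Lambda_N(t/w)-(\tilde\tau_N)_{NN}(t,w)
\]
has Hilbert bound 2 on $\T\times\T$, and $|E_N|\le1$ there.

\begin{lemma}\label{last}
There is a set $\Delta_N\subset\T$ with $\mu(\Delta_N)\le2/n_N$ such that
$|E_N(t,w)|\le C/n_N$ for all $t\in\T\setminus\Delta_N$ and all $w\in\T$.
\end{lemma}

\begin{proof}
Let $\eta=n^{-2}$, and let $\langle\cdot\rangle$ denote distance to $\mathbb Z$.
Let $\Delta_N$ consist of those $t=\ee(-\alpha)$ for which
$\langle R^v\alpha\rangle<\eta$ for some $v\in\{1,\dots,n\}$. Its measure is at
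most $2/n$. Take $t=\ee(-\alpha)\notin\Delta_N$ and $w=\ee(-\beta)$, and put
$d=\langle\alpha-\beta\rangle$. Let $r$ be the number of $v\in\{1,\dots,n\}$ with
$R^vd\le\eta/2$. We show that both terms of $E_N(t,w)$ equal $r/n+O(1/n)$.

In the sum defining $\Lambda_N(t/w)$, the terms with $v\le r$ are
$1-O((R^vd)^2)$. Those with $v\ge r+2$ are at most
$(2R^vd)^{-2}\le(\eta R^{v-r-1})^{-2}$. Since $\eta R>2$, the sum is $r+O(1)$.

The second term is $\mathbb E\,\tau_N(x,y)$, where $x_v=\ee(R^{v-1}\alpha+\xi_v)$
and $y_v=\ee(R^{v-1}\beta+\xi_v')$. Outside an event of probability at most $4/n$,
all the $|\xi_v|$ and $|\xi_v'|$ are at most $\eta/(4R)$. Assume this, and let
$k=n\tau_N(x,y)$ be the number of initial indices at which $[x_v]_R=[y_v]_R$.

The point $R^{v-1}\alpha$ is at distance at least $\eta/R$ from
$R^{-1}\mathbb Z$. So $x_v$ lies in the same one of the $R$ arcs as
$\ee(R^{v-1}\alpha)$, and so does $y_v$ if $v\le r$. Thus $k\ge r$. Conversely,
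agreement at the index $v$ gives
\[
\langle R^{v-1}d\rangle\le(1-\eta/2)/R<\eta/2 .
\]
If also $R^{v-1}d\le1-\eta/2$, this forces $R^{v-1}d=\langle R^{v-1}d\rangle$, and
so $R^vd\le1-\eta/2$. By induction $R^kd\le1$. Hence $R^{k-1}d\le\eta/2$, and
$k\le r+1$.
\end{proof}

Let $\mathcal V$ be the space of all sequences $u=(u_N)_{N\ge J}$ of Laurent
polynomials with $\deg u_N\le d_N$, with the product topology. Let
$\mathcal V_\infty$ be the Banach space of those for which
$\|u\|_\infty=\sup_N\sup_\T|u_N|$ is finite. The reflection
$u_N^\sharp(w)=\overline{u_N(e/\bar w)}$ is a conjugate-linear involution of
$\mathcal V$. For a Banach space $X\subset\mathcal V$, let
$X^\sharp=\{u^\sharp:u\in X\}$, with the transported norm. In two variables put
$W^\sharp_{MN}(t,w)=\overline{W_{MN}(e/\bar t,e/\bar w)}$. Define
\[
\Phi_{MN}(t,w)=W_{MN}(t,w)+W^\sharp_{MN}(t,w)+\delta_{MN}\Lambda_N(t/w),
\]
and let $f_M(t)=(\Phi_{MN}(t,\cdot))_{N\ge J}$. This is a $\mathcal V$-valued
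Laurent polynomial in $t$. By \eqref{tele},
\begin{equation}\label{split}
\Phi_{MN}=\tilde G_{MN}+\delta_{MN}E_N+W^\sharp_{MN}\quad\text{on }\T\times\T.
\end{equation}
The coefficients of $W$ are uniformly bounded. So, for $t,w\in\T$,
\begin{equation}\label{tiny}
W^\sharp_{MN}(t,w)=\sum_{k=n_M}^{d_M}t^k\beta_{M,k}(N,w),
\qquad|\beta_{M,k}|\le Ce^{-k}.
\end{equation}

\begin{proposition}\label{assemble}
Let $X\subset X'\subset\mathcal V_\infty$ be Banach spaces, the first inclusion
being compact and the second bounded. Suppose that $f_M(\T)\subset X$ for all $M$,
and that
\begin{equation}\label{bounded}
\sup_M\int_\T\|f_M(t)\|_X\,d\mu(t)<\infty.
\end{equation}
Then the inclusion of $\vec A=(X,X^\sharp)$ into $\vec B=(X',X'^\sharp)$ is
compact at both endpoints, but it is not compact from $[\vec A]_\theta$ to
$[\vec B]_\theta$ for any $\theta\in(0,1)$.
\end{proposition}

\begin{proof}
Compactness at the second endpoint follows by reflection. Since $\Phi$ is
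invariant under reflection, $f_M(et)=f_M(t)^\sharp$ for $t\in\T$. The coefficients
of $f_M$ are linear combinations of its values on $\T$, and also of its values on
$e\T$. So $f_M\in\mathcal G(\vec A)$. By \eqref{L1} and \eqref{bounded}, the
sequence $(f_M(e^\theta))$ is bounded in $[\vec A]_\theta$.

For $g\in\mathcal G(\vec B)$, apply the maximum principle to
$z\mapsto g(z)_N(z)$. By density this gives
$|u_N(e^\theta)|\le C\|u\|_\theta$ for all $u\in[\vec B]_\theta$, with $C$
independent of $N$. On the other hand, the location of the frequencies of $W$
shows that
\[
f_M(e^\theta)_N(e^\theta)=\Phi_{MN}(e^\theta,e^\theta)
=\delta_{MN}+O\big(e^{-c(n_M+n_N)}\big),\qquad c=\min(\theta,1-\theta).
\]
So $(f_M(e^\theta))$ has no Cauchy subsequence in $[\vec B]_\theta$.
\end{proof}

\section{The main results}

\begin{theorem}\label{yes}
Let $\vec B$ be a Banach couple and let $Z$ be a tame subspace of $B_0$. Let
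$K\subset Z$ be a relatively compact set which satisfies \textup{(AP)} or
\textup{(L)}. Then $K_\theta$ is relatively compact in $[\vec B]_\theta$.
\end{theorem}

\begin{proof}
We may assume that $K=\aco K$. By taking Fej\'er means, it is enough to consider
the elements $f(e^\theta)$ of $K_\theta$ with $f\in\mathcal G(\vec B)$. Let $f_N$
be the de la Vall\'ee Poussin mean of $f$ which reproduces the frequencies
$|k|\le N$. Its kernel has $L^1$ norm at most 3, so
$(f-f_N)/4\in\mathcal G_N(K)$. The coefficient $\hat f(k)$ lies in
$\{b\in K:\|b\|_{B_1}\le e^{-k}\}$, and this set is totally bounded in
$[\vec B]_\theta$ by \eqref{L1} for constant functions. So, for fixed $N$, the
elements $f_N(e^\theta)$ form a totally bounded set. It remains to prove that
\begin{equation}\label{goal}
\lim_{N\to\infty}\ \sup_{g\in\mathcal G_N(K)}\|g(e^\theta)\|_\theta=0.
\end{equation}

Let $\varepsilon>0$, and take $b_1,\dots,b_m$ from Theorem~\ref{approx}. Let $N$
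be large, let $g\in\mathcal G_N(K)$, and let $\gamma_i$ be the corresponding
polynomials. For $Y$ in the family $\mathcal Y$ of Definition~\ref{tame}, put
\[
\phi(z)=\sum_kz^k(Y\hat g(k))(z),\qquad
v_i(z)=\sum_{k\le N/2}(Yb_i)_kz^k,\qquad \psi=\sum_{i=1}^m\gamma_iv_i.
\]
Then $\phi\in FL^\infty\cap FL^\infty_1$ and
$\phi(e^\theta)=(Yg(e^\theta))(e^\theta)$. By \eqref{diag}, $|\phi|\le1$ a.e.\ on
$e\T$.

In what follows, limits as $N\to\infty$ are uniform in $g$ and $Y$. The function
$\psi$ is bounded in $L^1(\T)$ and has frequencies below $-N/2$. So it tends to
zero at $e^\theta$ and uniformly on $e\T$. Almost everywhere on $\T$, \eqref{diag}
gives
\[
|\phi-\psi|\le\Big\|g-\sum\gamma_ib_i\Big\|_{B_0}+\sum|\gamma_i|\,|Yb_i-v_i|.
\]
The last sum tends to zero in $L^1(\T)$, by \eqref{T2} and the Cauchy--Schwarz
inequality. Hence $\int_\T|\phi-\psi|^{1/2}d\mu\le2\varepsilon$ for large $N$.
Applying \eqref{half} to $\phi-\psi$, we obtain
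\[
|\phi(e^\theta)|\le C_\theta\,\varepsilon^{2(1-\theta)}+o(1).
\]
By \eqref{T1}, this proves \eqref{goal}.
\end{proof}

\begin{corollary}\label{cor}
The answer to Question C is yes in each of the following cases:
\begin{enumerate}
\item[(i)] $B_0^\circ$ has the approximation property;
\item[(ii)] $T$ maps the unit ball of $A_0$ into $\aco\{b_n\}$, where
$b_n\in B_0^\circ$ and $\|b_n\|_{B_0}=O(1/\log n)$;
\item[(iii)] $(B_0,B_1)=(FL^\infty,FL^\infty_1)$.
\end{enumerate}
\end{corollary}

\begin{proof}
We may assume that $\|T\|_{A_1\to B_1}\le1$. Let $K$ be the image under $T$ of
$\{a\in A_0\cap A_1:\|a\|_{A_0}\le1\}$. Then $T$ maps the unit ball of
$[\vec A]_\theta$ into the closure of $K_\theta$. Apply Theorem~\ref{yes} and
Proposition~\ref{examples}, with $Z=B_0^\circ$ in cases (i) and (ii). In case
(iii) take $Z=FL^\infty$, which is isometric to $L^\infty(\T)$ and so has the
approximation property.
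\end{proof}

\begin{remark}
Theorem~\ref{yes} with $Z=FL^\infty$ is \cite[Theorem 14]{CJ}. Case (i) applies
when $B_0$ is, for example, $L^1$, $C[0,1]$, the disc algebra or the trace class,
and $B_1$ is any compatible space such that $B_0\cap B_1$ is dense in $B_0$. One
cannot replace $B_0^\circ$ by $B_0$ in (i). Indeed, $\ell^\infty(FL^\infty)$ has
the approximation property, and \cite{Sz} contains a counterexample with range
couple $(\ell^\infty(FL^\infty),\ell^\infty(FL^\infty_1))$.
\end{remark}

We next show that the power of the logarithm in (ii) is optimal.

\begin{theorem}\label{rate}
There are Banach couples $\vec A$ and $\vec B$, with $A_j\subset B_j$ for
$j=0,1$, such that:
\begin{enumerate}
\item[(i)] for $j=0,1$, the unit ball of $A_j$ lies in the closed absolutely
convex hull in $B_j$ of a sequence $(b_n)$ in $B_0\cap B_1$ with
\[
\|b_n\|_{B_j}=O\big((\log\log n)^3/\log n\big);
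\]
\item[(ii)] the inclusion $[\vec A]_\theta\subset[\vec B]_\theta$ is not compact
for any $\theta\in(0,1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use version I, with $X'=\mathcal V_\infty$. For $x\in\Omega$ and $t\in\T$
consider the following elements of $\mathcal V_\infty$:
\[
g_x=\big(Q_NG(x,\cdot)\big)_N,\qquad
e_M(t)=\big(\delta_{MN}E_M(t,\cdot)\big)_N,\qquad
r_M(t)=\big(W^\sharp_{MN}(t,\cdot)\big)_N.
\]
Let $S$ consist of all the $g_x$, all the $r_M(t)$, the $e_M(t)$ with
$t\notin\Delta_M$, and the $e_M(t)/n_M$ with $t\in\Delta_M$.

Each element of $S$ also lies in $\mathcal V_\infty^\sharp$, that is, its
components are uniformly bounded on $e\T$. This is clear for $e_M(t)$. For $g_x$
with $x\in\Omega_M$, every component except the $M$th has only negative
frequencies, so the maximum principle applies. For $r_M(t)$ we have
$|W^\sharp_{MN}(t,ew)|=|W_{MN}(et,w)|\le C$ for $w\in\T$, again by the maximum
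principle.

We claim that $S$ has a $2^{-k}$-net $S_k\subset S$ with $\log|S_k|\le Ck2^k$.
For the $g_x$ this follows from Theorem~\ref{kernel}(iii). The other elements
with index $M$ have norm $O(2^{-M})$, by Lemma~\ref{last} and \eqref{tiny}, so
only $M\le k+C$ need be considered. The maps $e_M$ and $r_M$ are bounded
polynomials in $t$ of degree at most $d_M$. By Bernstein's inequality their
Lipschitz constants are $O(d_M)$. Since $\log d_M=O(M2^M)$, the claim follows.

Let $X$ be the Banach space whose unit ball is the compact set $\aco S$. By
\eqref{split}, $f_M(t)$ is the sum of an average of elements $g_x$, of $e_M(t)$,
and of $r_M(t)$. Hence
\[
\|f_M(t)\|_X\le3+n_M\one_{\Delta_M}(t).
\]
So \eqref{bounded} holds, and Proposition~\ref{assemble} gives (ii).

Every element of $S$ is a sum $\sum_{k\ge1}u_k$, where $u_1\in S_1$ and, for
$k\ge2$, $u_k\in S_k-S_{k-1}$ and $\|u_k\|_\infty\le3\cdot2^{-k}$. List all the
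vectors $2k^2u_k$ which occur, in order of increasing $k$, as $b_1,b_2,\dots$.
Since $\sum1/(2k^2)<1$, we have $S\subset\aco\{b_n\}$. If $b_n$ comes from stage
$k$, then $\log n\le Ck2^k$ and $\|b_n\|_\infty\le Ck^22^{-k}$. This gives (i) for
$j=0$, and reflection gives it for $j=1$.
\end{proof}

For $1<p\le2$ and $1/p+1/p'=1$, we say that a norm has property $(C_p)$ if it
satisfies Clarkson's inequality
\[
\big(\|u+v\|^{p'}+\|u-v\|^{p'}\big)^{1/p'}\le2^{1/p'}\big(\|u\|^p+\|v\|^p\big)^{1/p}.
\]
This property passes to quotients and to duals. By Minkowski's inequality it
passes to $\ell^2$-sums. By interpolation with the triangle inequality it implies
$(C_r)$ for $1<r<p$. It also implies uniform convexity of power type $p'$ and
uniform smoothness of power type $p$, and hence cotype $p'$ and type $p$.

\begin{theorem}\label{convex}
There are Banach couples $\vec A$ and $\vec B$, with compact inclusions
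$A_j\subset B_j$ for $j=0,1$, such that:
\begin{enumerate}
\item[(i)] the spaces $A_0,A_1,B_0,B_1$ are uniformly convex and uniformly
smooth, and for every $p\in(1,2)$ each of them has an equivalent norm with
property $(C_p)$;
\item[(ii)] the inclusion $[\vec A]_\theta\subset[\vec B]_\theta$ is not compact
for any $\theta\in(0,1)$.
\end{enumerate}
In particular, all four spaces have type $p$ and cotype $q$ for all $p<2<q$.
\end{theorem}

\begin{proof}
We use version II. By \eqref{split}, on $\T\times\T$ the kernel $\Phi$ is the sum
of $\tilde\tau_J$ and of the four kernels
\begin{equation}\label{four}
-\tilde U_j,\qquad-\tilde V_j,\qquad\one[M=N=j]\,E_j,\qquad
\one[M=j]\,W^\sharp_{jN}
\end{equation}
for each $j\ge J$. List them as $\kappa_1,\kappa_2,\dots$ in order of increasing
$j$, assigning $j=J$ to $\tilde\tau_J$. Let $\kappa_i(M,t)\in\mathcal V_\infty$
denote the section of $\kappa_i$ at $(M,t)$. Then $f_M(t)=\sum_i\kappa_i(M,t)$,
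and this sum is finite for each $M$.

The kernels \eqref{four} have Hilbert bounds $2$, $4\ell_j^2$, $2$ and $Ce^{-n_j}$
respectively, by Theorem~\ref{kernel}(iv) and \eqref{tiny}. Write $\gamma_i$ for
the Hilbert bound of $\kappa_i$, and let $\xi,\zeta$ be the corresponding
vector-valued functions. The sections of $\kappa_i$ span a finite-dimensional
space $Z_i$. On it,
\[
\|u\|_{\mathrm H}=\inf\Big\{\big(\textstyle\sum|a_k|^2\big)^{1/2}:
u=\sum a_k\zeta_k\Big\}
\]
is a Hilbert norm. It dominates $\|u\|_\infty$, and
$\|\kappa_i(M,t)\|_{\mathrm H}\le\gamma_i$. Put $\eta_i=j^{-1/4}\le1/2$, and give
$Z_i$ the norm $\|\cdot\|_i$ of the complex interpolation space
\[
\big[(Z_i,\|\cdot\|_\infty),(Z_i,\|\cdot\|_{\mathrm H})\big]_{1-\eta_i}.
\]
This is a $(1-\eta_i)$-Hilbertian space in the sense of Pisier \cite{Pi}. We have
\[
\|u\|_\infty\le\|u\|_i\le\|u\|_\infty^{\eta_i}\|u\|_{\mathrm H}^{1-\eta_i}.
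\]
Interpolating the map $(u,v)\mapsto(u+v,u-v)$ between the triangle inequality and
the parallelogram law shows that $Z_i$ has property $(C_{p_i})$, where
$p_i=2/(1+\eta_i)$. Note that $p_i\ge4/3$ and $p_i\to2$.

Let $\lambda_i=\sup_M\int_\T\|\kappa_i(M,t)\|_i\,d\mu(t)$. By
Theorem~\ref{kernel}(i), Lemma~\ref{last} and \eqref{tiny}, the values of
$\lambda_i$ for the four kernels \eqref{four} are at most a constant times
\[
m_j^{-\eta_i},\qquad\ell_j^2\,n_j^{-\eta_i},\qquad n_j^{-\eta_i},\qquad e^{-n_j}
\]
respectively. Now $m_j^{-\eta_i}\le2^{-j^{1/4}}$ and
$\ell_j^2n_j^{-\eta_i}\le Cj^22^{4\sqrt j-j^{3/4}}$. Therefore
\begin{equation}\label{sum}
\sum_ii^2\lambda_i<\infty.
\end{equation}

Let $\mathcal Z$ be the $\ell^2$-sum of the spaces $Z_i$. It has property
$(C_{4/3})$. For any $p<2$, replacing finitely many of the norms $\|\cdot\|_i$ by
Hilbert norms gives an equivalent norm on $\mathcal Z$ with property $(C_p)$. For
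$k=1,2$ define bounded operators $S_k:\mathcal Z\to\mathcal V_\infty$ by
\[
S_k\big((u_i)_i\big)=\sum_ii^{-k}u_i.
\]
Let $X'=S_1\mathcal Z$ and $X=S_2\mathcal Z$, with the quotient norms. These
spaces and their reflections have the properties in (i).

The inclusion $X\subset X'$ is compact, because $S_2$ is the composition of $S_1$
with the compact operator $(u_i)\mapsto(u_i/i)$ on $\mathcal Z$. Finally,
\[
\|f_M(t)\|_X\le\sum_ii^2\|\kappa_i(M,t)\|_i ,
\]
so \eqref{bounded} follows from \eqref{sum}. Proposition~\ref{assemble} completes
the proof.
\end{proof}

\appendix
\section{A proof of Proposition \ref{examples}}\label{app}

For the couple $(FL^\infty,FL^\infty_1)$, take as probes the rotations
$(\lambda_k)\mapsto(e^{iks}\lambda_k)$, $s\in\mathbb R$. By
\cite[Proposition 9]{CJ} we have $\|\lambda\|_\theta=\sup_s|\lambda(e^{\theta+is})|$
for $\lambda\in FL^\infty\cap FL^\infty_1$, which is \eqref{T1}. Condition
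\eqref{T2} holds because $FL^\infty\subset\ell^2$.

For a general couple, take all the probes. If $b\in B_0\cap B_1$, then
$|(Yb)_k|\le e^{-k}\|b\|_{B_1}$, so \eqref{T2} holds. By Bessel's inequality it
extends to $B_0^\circ$. Condition \eqref{T1} is a form of Janson's description
\cite{Ja} of the complex method as a maximal method. Here is a direct proof.

Let $\beta$ be a functional of norm one on $[\vec B]_\theta$. By \eqref{L1} and the
Hahn--Banach theorem, the functional $g\mapsto\beta(g(e^\theta))$ on
$\mathcal G(\vec B)$ extends to $L^1(\T;B_0)\oplus L^1(\T;B_1)$ with norm at most
$C_\theta$. Such an extension is given by operators $S_j:B_j\to L^\infty(\T)$ of
norm at most $C_\theta$. Write $\alpha_k(b)=\widehat{S_0b}(k)$ and
$\alpha_k'(b)=-e^{-k}\widehat{S_1b}(k)$. Testing on $g(z)=z^{-k}b$ gives
\begin{equation}\label{jump}
\alpha_k(b)-\alpha_k'(b)=e^{-k\theta}\beta(b)\qquad(b\in B_0\cap B_1).
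\end{equation}
Define $(Yb)_k=\alpha_{k-1}(b)-e^\theta\alpha_k(b)$ on $B_0$, and
$(Yb)_k=\alpha'_{k-1}(b)-e^\theta\alpha'_k(b)$ on $B_1$. By \eqref{jump} the two
definitions agree on $B_0\cap B_1$. So $Y/C$ is a probe, for a constant $C$ which
depends only on $\theta$. For $b\in B_0\cap B_1$, telescoping and \eqref{jump} give
\[
(Yb)(e^\theta)=\lim_{k\to\infty}
\big(e^{(1-k)\theta}\alpha_{-k}(b)-e^{(k+1)\theta}\alpha_k(b)\big)
=-e^\theta\beta(b).
\]
Choosing $\beta$ with $\beta(b)=\|b\|_\theta$ proves \eqref{T1}. \qed

\end{document}
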